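\documentclass[12pt]{amsart}
\usepackage{amssymb,mathpazo,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{K\"ahlerian complex structures on the Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a theorem of Hirzebruch--Kodaira type for every complex Grassmannian: a Fano manifold homeomorphic to $\Gr(k,n)$ is biholomorphic to it, unless it contains a surface on which the second Schubert class is negative by a definite amount. The main tool is a link between rational curves and the relations in a cohomology ring. It shows that, in Mori's bound for the pseudoindex of a Fano manifold $X$, the number $\dim X+1$ can be replaced by the largest degree of a relation. It also shows, with no positivity assumption, that every Fano manifold homeomorphic to a Grassmannian is covered by lines.
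\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

This paper is about the K\"ahlerian complex structures on the manifold underlying the Grassmannian $G=\Gr(k,n)$ of $k$-planes in $\C^n$. Throughout we assume $2\leq k\leq n/2$, and we write
$$
m=n-k \ , \qquad e=n-2k \ , \qquad N=km=\dim_{\C}G \ .
$$
Let $Q$ be the universal quotient bundle, and let $h=c_1(Q)$ and $\sigma_2=c_2(Q)$ be the first two special Schubert classes. Classes in $H^{2j}$ are said to have degree $j$.

\subsection{Rigidity of the Grassmannians}

A K\"ahler manifold homeomorphic to a projective space is biholomorphic to it, by Hirzebruch--Kodaira~\cite{HK} and Yau~\cite{Yau}. Brieskorn~\cite{Brieskorn} proved the same for quadrics of dimension at least three, assuming in even dimensions that the canonical bundle is not ample. Kotschick and Thung~\cite{KT} proved it for the twistor space of $G_2/SO(4)$. These proofs determine the first Chern class, and then identify the manifold from the fact that its Fano index is close to its dimension. That second step is not available for a general Grassmannian, whose index is $n$ and whose dimension can be as large as $n^2/4$.

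Let $X$ be a K\"ahler manifold homeomorphic to $G$. We use a homeomorphism to identify the cohomology rings. Composing it with complex conjugation if necessary, we always arrange that $h$ is ample on $X$. This does not change $\sigma_2$. Our main result holds for all $k$ and $n$.

\begin{thm}\label{main}
Let $X$ be a K\"ahler manifold homeomorphic to $\Gr(k,n)$. If $N$ is even, assume that $K_X$ is not ample. If $n>2k$, assume that every irreducible surface $S\subset X$ satisfies
\begin{equation}\label{star}
\sigma_2\cdot S \ > \ -\frac{k}{2(n-k-1)}\ h^2\cdot S \ .
\end{equation}
Then $X$ is biholomorphic to $\Gr(k,n)$.
\end{thm}

On the Grassmannian itself $\sigma_2\cdot S\geq 0$, so the assumptions are necessary as well as sufficient. They hold, in particular, for every Fano structure on whose surfaces $\sigma_2$ is non-negative. Nothing is assumed about the higher Chern classes, the deformation type, the symplectic structure or the metrics of $X$.

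We expect that~\eqref{star} can be dropped, but we have not proved this. So Theorem~\ref{main} falls short of the full analogue of Brieskorn's theorem. It reduces that analogue to one numerical inequality.

The first Pontryagin class of $G$, and hence of $X$, is
\begin{equation}\label{p1}
p_1=2\,ch_2=(2-e)h^2+2e\,\sigma_2 \ .
\end{equation}
Thus~\eqref{star} is a lower bound for the second Chern character, and does not depend on the homeomorphism. Taking $e=1$ and $e=2$ we obtain the following statement about the higher Fano manifolds studied in~\cite{AC}.

\begin{cor}\label{twoFano}
A Fano manifold homeomorphic to $\Gr(k,2k+1)$ is biholomorphic to it if $ch_2$ is positive on all its surfaces. A Fano manifold homeomorphic to $\Gr(k,2k+2)$ is biholomorphic to it if $ch_2$ is non-negative on all its surfaces.
\end{cor}

\subsection{Rational curves and cohomological relations}

We identify $X$ through its \emph{lines}, that is, its rational curves of $h$-degree one. The first difficulty is to find any. Mori's theorem~\cite{Mori} provides rational curves of anticanonical degree at most $N+1$, which only bounds their $h$-degree by $(N+1)/n$. The next result replaces the dimension by an invariant of the cohomology ring. A \emph{family} of rational curves means an irreducible component of the space $\operatorname{RatCurves}^n(X)$ of~\cite{Kollar}, and it is \emph{unsplit} if it is compact.

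\begin{thm}\label{relations}
Let $X$ be any complex projective manifold, and let
$$
A=\Q[x_1,\ldots,x_g]/I\ \subset\ H^{even}(X;\Q)
$$
be a graded subalgebra, with generators of positive degree and with $x_1$ an ample class. Suppose that $I$ is generated in degrees at most $r$. Then every unsplit family of rational curves on $X$ has dimension at most $\dim X+r-3$. A family attaining this bound covers $X$.

In particular, if $X$ is Fano and $x_1=c_1(X)$, then $X$ contains a rational curve of anticanonical degree at most $r$.
\end{thm}

For the algebra generated by $c_1(X)$ one has $r=\dim X+1$, which is Mori's bound. If $X$ has the rational cohomology ring of a flag manifold of a simple Lie group, then Borel's presentation allows us to take for $r$ the Coxeter number of the group. For $\Gr(k,n)$ this is $n$, so that we are in the case of equality. We obtain the following result, in which~\eqref{star} is not assumed.

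\begin{thm}\label{lines}
Let $X$ be a Fano manifold homeomorphic to $\Gr(k,n)$. Then $X$ contains lines, and every family of lines has dimension $N+n-3$ and covers $X$. Let $Y$ be a connected component of the manifold of lines through a general point. Then:
\begin{enumerate}
\item $Y$ has dimension $n-2$ and Picard number at least two.
\item If $Y$, polarized by the tangent map, is $(\C P^{k-1}\times\C P^{m-1},\OO(1,1))$, then $X$ is biholomorphic to $\Gr(k,n)$.
\end{enumerate}
\end{thm}

\subsection{Outline}

Section~\ref{s:classes} determines the first Chern class of $X$ and bounds its automorphism group from below. In Section~\ref{s:curves} we prove Theorem~\ref{relations}. In Section~\ref{s:lines} we use the fact that the relations of $H^*(G)$ are the partial derivatives of a single polynomial to prove Theorem~\ref{lines}. Section~\ref{s:point} completes the proof of Theorem~\ref{main}. Section~\ref{s:open} describes the cases left open, and Section~\ref{s:comparison} relates our arguments to earlier work.

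\section{The characteristic classes}\label{s:classes}

In this section $X$ is a K\"ahler manifold homeomorphic to $G$. Since $h^N$ is positive on both $X$ and $G$, our homeomorphism preserves orientations. It preserves the rational Pontryagin classes by Novikov's theorem~\cite{Novikov}.

We start with an infinitesimal version of a theorem of Hoffman~\cite{Hoffman}.

\begin{lem}\label{der}
A degree-preserving derivation $\partial$ of $H^*(G;\R)$ with $\partial h=0$ vanishes.
\end{lem}
\begin{proof}
The automorphisms $\exp(t\partial)$ fix $h$. They therefore preserve the Lefschetz decomposition, and the forms $\int uvh^{N-2j}$ on the primitive classes of degree $j$. These forms are definite by the Hodge--Riemann relations on $G$. Hence $\partial$ is semisimple with purely imaginary eigenvalues.

Let $\mathfrak m$ be the ideal of classes of positive degree. The graded pieces of $\mathfrak m/\mathfrak m^2$ have dimension at most one, so $\partial$ acts on them by real scalars, which must be zero. Thus $\partial\mathfrak m\subset\mathfrak m^2$. So $\partial$ is nilpotent as well as semisimple.
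\end{proof}

The next argument follows Hirzebruch--Kodaira~\cite{HK}.

\begin{prop}\label{c1}
The Hodge numbers $h^{p,q}(X)$ vanish for $p\neq q$. Either $c_1(X)=nh$, or $N$ is even and $c_1(X)=-nh$.
\end{prop}
\begin{proof}
Multiplication by $\sqrt{-1}\,(p-q)$ on $H^{p,q}(X)$ is a real derivation annihilating $h$, so it vanishes by Lemma~\ref{der}. This proves the first claim, and gives $\chi(\OO_X)=1$.

Since $w_2$ is a homotopy invariant, $c_1(X)=(n+2t)h$ for some integer $t$. The Todd class is $\exp(c_1/2)\hat A$, and $\hat A$ depends only on the Pontryagin classes. Therefore
$$
1=\chi(\OO_X)=\chi(G,\OO(t))=\prod_{i=1}^k\prod_{j=1}^m\frac{t+i+j-1}{i+j-1} \ .
$$
The product vanishes for $-n<t<0$, and has absolute value greater than one for $t>0$ and for $t<-n$. At $t=-n$ it equals $(-1)^N$.
\end{proof}

\begin{prop}\label{aut}
If $X$ is Fano, then $\dim H^0(X,TX)\geq n^2-1$.
\end{prop}
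\begin{proof}
By Riemann--Roch, $\chi(TX)+\chi(\Omega^1_X)$ is determined by $c_1$ and the Pontryagin classes. It thus takes the same value as for $G$. Proposition~\ref{c1} gives $\chi(\Omega^1_X)=-1=\chi(\Omega^1_G)$, and so $\chi(TX)=\chi(TG)=n^2-1$. As $TX=\Omega_X^{N-1}\otimes K_X^{-1}$, the Akizuki--Nakano theorem shows that $H^q(X,TX)=0$ for $q\geq 2$.
\end{proof}

\section{The families of rational curves}\label{s:curves}

In this section $X$ and $A$ are as in Theorem~\ref{relations}, and $N=\dim X$. Cohomology is taken with rational coefficients and in even degrees.

An unsplit family is an irreducible normal projective variety $M$. It comes with a $\C P^1$-bundle and an evaluation map,
$$
\pi\colon U\lra M \ , \qquad \ev\colon U\lra X \ .
$$
We use two standard facts~\cite[Chapter~II]{Kollar}. First, if $C$ is a curve of the family, then
\begin{equation}\label{expected}
\dim M\geq N+c_1(X)\cdot C-3 \ .
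\end{equation}
Second, by bend-and-break, only finitely many curves of the family pass through two distinct points. Hence $U\times_MU\lra X\times X$ is generically finite onto its image.

Let $d=x_1\cdot C$ and $\xi=\frac1d\ev^*x_1$. By the Leray--Hirsch theorem, substituting $\xi$ for $T$ gives an isomorphism
$$
H^*(M)[T]/(q)\ \cong\ H^*(U) \ ,
$$
where $q$ is a monic quadratic polynomial. Write $\ev^*x_i=u_i+v_i\xi$ with $u_i,v_i\in H^*(M)$, and define a homomorphism of graded algebras
$$
\lambda\colon \Q[x_1,\ldots,x_g]\lra H^*(M)[T] \ , \qquad \lambda(x_i)=u_i+v_iT \ .
$$
Then $\lambda(x_1)=dT$. Since $\lambda$ lifts $\ev^*$, we have
\begin{equation}\label{lift}
\lambda(I)\subset(q) \ , \qquad\text{and hence}\qquad \lambda(I^2)\subset(q^2) \ .
\end{equation}

Denote by $\Res$ the coefficient of $T^{-1}$ in an expansion in descending powers of $T$. Division with remainder shows that $\pi_*(P(\xi))=\Res(P/q)$ for every polynomial $P$. In particular
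\begin{equation}\label{segre}
\frac1q=\sum_{i\geq0}\pi_*(\xi^i)\,T^{-i-1} \ .
\end{equation}

\begin{lem}\label{positive}
If $s=\dim M+3$, then $\int_M\Res(T^s/q^2)>0$.
\end{lem}
\begin{proof}
Let $\xi_1$ and $\xi_2$ be the two pullbacks of $\xi$ to $U\times_MU$, which has dimension $s-1$. Squaring~\eqref{segre}, we find
$$
\int_M\Res\frac{T^s}{q^2}=\sum_{i+j=s-1}\int_M\pi_*(\xi^i)\,\pi_*(\xi^j)=\sum_{i+j=s-1}\int_{U\times_MU}\xi_1^i\xi_2^j \ .
$$
Every term is non-negative because $\xi_1$ and $\xi_2$ are nef. The class $\xi_1+\xi_2$ is the pullback of an ample class under a generically finite map, so its top power is positive. Therefore some term is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{relations}]
Every homogeneous polynomial of degree greater than $N$ lies in $I$. Suppose that $s=\dim M+3\geq N+r$. Then we can write
$$
x_1^s=\sum_iP_iF_i \ ,
$$
where the $F_i$ are homogeneous generators of $I$ of degree at most $r$, and $P_i$ is homogeneous of degree $s-\deg F_i\geq N$. By~\eqref{lift} we have $\lambda(F_i)=q\,\Theta_i$ for some polynomials $\Theta_i$. Put $\theta_i=\Theta_i(\xi)\in H^*(U)$. Applying $\lambda$, dividing by $q^2$ and using Lemma~\ref{positive}, we obtain
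\begin{equation}\label{sum}
0\ <\ d^s\int_M\Res\frac{T^s}{q^2}\ =\ \sum_i\int_U\theta_i\cdot\ev^*P_i \ .
\end{equation}
So $\ev^*P_i\neq0$ for some $i$. This forces $\deg P_i=N$, and hence $s=N+r$ and $\deg F_i=r$. It also forces $\ev$ to be surjective, because a class of top degree on $X$ has non-zero pullback.

If $X$ is Fano, it contains rational curves~\cite{Mori}. Those of least anticanonical degree cannot break, so they form unsplit families. The last claim now follows from~\eqref{expected}.
\end{proof}

\section{The lines}\label{s:lines}

In this section we prove Theorem~\ref{lines}. From now on $X$ is a Fano manifold homeomorphic to $G$, so that $c_1(X)=nh$.

Let $x_1=h,\ x_2=h^2-\sigma_2,\ldots,x_k$ be the Chern classes of the dual of the tautological subbundle on $G$. Let $W$ be the power sum of degree $n+1$ of the Chern roots, divided by $n+1$ and expressed in the $x_i$. Then
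\begin{equation}\label{jacobi}
H^*(X;\Q)=\Q[x_1,\ldots,x_k]/(F_1,\ldots,F_k) \ , \qquad F_i=\frac{\partial W}{\partial x_i} \ ,
\end{equation}
compare Gepner~\cite{Gepner}. Indeed, differentiating the generating series $\log\sum_i(-1)^ix_it^i$ of the power sums shows that $(-1)^{i-1}F_i$ is the complete symmetric function of degree $n+1-i$. These are the usual relations.

Consider a family of rational curves of least $h$-degree $d$. By~\eqref{expected} and Theorem~\ref{relations} with $r=n$,
$$
N+nd-3\leq\dim M\leq N+n-3 \ .
$$
Thus $d=1$, and every family of lines has dimension $N+n-3$ and covers $X$. Fix such a family $M$, and keep the notation of Section~\ref{s:curves}. Now $\xi=\ev^*h$, and $\theta_i$ has degree $n-1-i$.

Let
$$
U\stackrel{\ev'}{\lra}X'\lra X
$$
be the Stein factorization of $\ev$. Choose a non-empty Zariski open set $X_0\subset X$ such that all lines meeting it are free, and let $X_0'$ be its preimage in $X'$. We shrink $X_0$ whenever necessary. Then $X_0'$ is connected and \'etale over $X_0$, and $\ev'$ is smooth over $X_0'$. Its fibers $Y=Y_y$, for $y\in X_0'$, are the manifolds in Theorem~\ref{lines}. They have dimension $n-2$, and the integral over $Y_y$ of a class on $U$ does not depend on $y$.

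Since $F_1$ is the only relation of degree $n$, only the first term of~\eqref{sum} can be non-zero. In that term $P_1$ is a multiple of the class of a point. Therefore
\begin{equation}\label{nonzero}
\int_Y\theta_1\neq0 \ .
\end{equation}

For $u\in H^*(X)$ put $Du=\pi^*\pi_*\ev^*u\in H^*(U)$. This is the coefficient of $\xi$ in $\ev^*u$, so $Dh=1$. Multiplying out two expressions linear in $\xi$ and using $q(\xi)=0$, one finds
\begin{equation}\label{leibniz}
D(uv)=\ev^*u\cdot Dv+\ev^*v\cdot Du-q'(\xi)\,Du\,Dv \ .
\end{equation}
The potential $W$ provides a class which annihilates the last term.

\begin{lem}\label{R}
The class $R=\sum_{i=1}^k i\,\theta_i\cdot\ev^*x_i$, of degree $n-1$, satisfies $q'(\xi)R=0$.
\end{lem}
\begin{proof}
Euler's formula $(n+1)W=\sum i\,x_iF_i$ gives
$$
(n+1)\lambda(W)=q\cdot\sum_i i\,\lambda(x_i)\Theta_i \ .
$$
Differentiate with respect to $T$ and put $T=\xi$. The right-hand side becomes $q'(\xi)R$. By the chain rule, the derivative of $\lambda(W)$ is $\sum v_i\lambda(F_i)$, which is divisible by $q$. So the left-hand side becomes zero.
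\end{proof}

We draw two consequences. The first one produces divisor classes on $Y$. Put
$$
L=D(h^2)|_Y \ , \qquad b=D(\sigma_2)|_Y \ .
$$
These classes are integral, and they are of type $(1,1)$ by Proposition~\ref{c1}.

\begin{prop}\label{independent}
The classes $L$ and $b$ are linearly independent in $H^2(Y;\Q)$.
\end{prop}
\begin{proof}
Define $\delta\colon H^*(X)\lra H^*(X)$ by $\delta(u)=\ev_*(R\cdot Du)$. Since $\ev_*$ lowers degrees by $n-2$, the map $\delta$ preserves degrees. It is a derivation by~\eqref{leibniz}, Lemma~\ref{R} and the projection formula.

The number $c=\ev_*\theta_1$ is non-zero by~\eqref{nonzero}, whereas $\ev_*\theta_i=0$ for $i>1$ for reasons of degree. Hence $\delta(h)=ch$. Subtracting $c$ times the grading derivation and applying Lemma~\ref{der}, we see that $\delta$ is multiplication by $jc$ in degree $j$.

For $u$ of degree two this reads
$$
2c\,u=h\cdot\ev_*(\theta_1Du)+2x_2\cdot\ev_*(\theta_2Du) \ .
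$$
The first summand on the right is a multiple of $h^2$, and $\ev_*(\theta_2Du)$ is a number. The classes $h^2$ and $x_2$ are linearly independent. Taking $u=h^2$ and $u=\sigma_2=h^2-x_2$, we get
$$
\ev_*(\theta_2D(h^2))=0 \ , \qquad \ev_*(\theta_2D\sigma_2)=-c \ .
$$
Thus $\int_Y\theta_2L=0$ and $\int_Y\theta_2b\neq0$. Finally $L\neq 0$, because $L$ is ample, as we recall next.
\end{proof}

By Kebekus~\cite{Kebekus}, sending a line to its tangent direction at the marked point defines a finite morphism
$$
\tau\colon Y_y\lra\PP(T_yX') \ .
$$
Araujo and Castravet~\cite[Sections~1--3]{AC}, following Druel~\cite{Druel}, show that $L=c_1(\tau^*\OO(1))$, and that $c_1(Y)=D(ch_2(X))|_Y+\frac12(\dim Y)L$. By~\eqref{p1}, this becomes
\begin{equation}\label{c1Y}
c_1(Y)=kL+e\,b \ .
\end{equation}

The second consequence of Lemma~\ref{R} concerns the \emph{lifted lines} $\ev'(\pi^{-1}(\ell))\subset X'$, for $\ell\in M$. It says that $Y$ determines the dimension of any subvariety saturated by them.

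\begin{prop}\label{saturated}
Let $Z\subset X_0'$ be a non-empty irreducible closed subvariety. Suppose that every lifted line which meets $Z$ is contained in the closure $\overline Z\subset X'$. Then $Z=X_0'$.
\end{prop}
\begin{proof}
Put $z=\dim Z$. Let $M_Z$ be the closure of $\pi(\ev'^{-1}(Z))$, and let $U_Z=\pi^{-1}(M_Z)$. These varieties are irreducible. The hypothesis implies that $\ev'(U_Z)=\overline Z$, and that $\ev'^{-1}(Z)$ is open and dense in $U_Z$. So for every class $\eta$ of degree $n-2$ on $U$,
$$
\int_{U_Z}\xi^z\eta=\deg\overline Z\cdot\int_Y\eta \ ,
$$
where $\deg\overline Z>0$ is the degree with respect to $h$.

We compute $\int_{U_Z}R\cdot D(h^z)$ in two ways. By~\eqref{leibniz} and Lemma~\ref{R} we have $R\cdot D(h^z)=z\,\xi^{z-1}R$. For $i>1$ the class $h^{z-1}x_i$ has degree greater than $z$, so it vanishes on $\overline Z$. Hence
$$
\int_{U_Z}R\cdot D(h^z)=z\int_{U_Z}\xi^z\theta_1=z\deg\overline Z\int_Y\theta_1 \ .
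$$
On the other hand, the projection formula for $\pi$ gives
$$
\int_{U_Z}R\cdot D(h^z)=\int_{M_Z}\pi_*R\cdot\pi_*(\xi^z)=\int_{U_Z}\xi^z\,\pi^*\pi_*R=\deg\overline Z\int_Y\pi^*\pi_*R \ .
$$
By~\eqref{nonzero} we conclude that
$$
z=\int_Y\pi^*\pi_*R\ \Big/\int_Y\theta_1 \ .
$$
The right-hand side does not depend on $Z$. Since $X_0'$ itself satisfies the hypothesis, it equals $N$.
\end{proof}

Let $V_y\subset T_yX'$ be the linear span of the cone over $\tau(Y_y)$. After shrinking $X_0$, these spaces form a subbundle $V\subset TX_0'$. All lifted lines are tangent to $V$.

\begin{lem}\label{integrable}
If $V$ is integrable, then $V=TX_0'$.
\end{lem}
\begin{proof}
For an irreducible closed subvariety $Z\subset X_0'$, consider the variety of lines with two marked points, the first of which is mapped to $Z$ by $\ev'$. It is a $\C P^1$-bundle over $\ev'^{-1}(Z)$, and so it is irreducible. Take the closure of its image under evaluation at the second point, and let $Z^+$ be the intersection of this closure with $X_0'$. Then $Z^+$ is irreducible and contains $Z$.

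If $Z$ is tangent to $V$ at its general points, then so is $Z^+$. Indeed, the part of a lifted line inside $X_0'$ is connected and lies in a leaf. Holonomy along a path in it carries local first integrals at the second marked point to local first integrals at the first one, and the latter are constant on $Z$.

Start with a point and iterate $Z\mapsto Z^+$. The sequence stabilizes at a subvariety $Z=Z^+$ tangent to $V$. By Proposition~\ref{saturated} it is all of $X_0'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lines}]
Only~(2) remains to be proved. Suppose that $(Y_y,L)$ is the polarized product in~(2), for general $y$. Then $\tau$ is given by a subsystem of $|\OO(1,1)|$. So there is a linear surjection
\begin{equation}\label{surj}
\C^k\otimes\C^m\lra V_y
\end{equation}
which maps the decomposable tensors onto the cone $\mathcal C_y$ over $\tau(Y_y)$.

We use the integrability argument of Hwang and Mok~\cite[\S4]{HM}. On a general line the tangent bundle splits as $\OO(2)\oplus\OO(1)^{n-2}\oplus\OO^{N-n+1}$. At each point of the lifted line in $X_0'$, the fiber of the positive part is the tangent space to the cone along the direction of the line, and so it lies in $V$. Consequently, moving the lifted line in a one-parameter family with one point fixed sweeps out a surface tangent to $V$. Take the fixed point different from $y$, and let $\alpha\in\mathcal C_y$ be the direction of the line at $y$. Then every plane spanned by $\alpha$ and a vector $\beta\in T_\alpha\mathcal C_y$ is tangent to such a surface. Hence the Frobenius tensor $\Lambda^2V_y\lra T_yX'/V_y$ vanishes on $\alpha\wedge\beta$.

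In particular, this tensor vanishes on the images of all
$$
(u\otimes v)\wedge(u\otimes v')\qquad\text{and}\qquad(u\otimes v)\wedge(u'\otimes v) \ .
$$
These span the two summands of
$$
\Lambda^2(\C^k\otimes\C^m)=(S^2\C^k\otimes\Lambda^2\C^m)\oplus(\Lambda^2\C^k\otimes S^2\C^m) \ .
$$
So $V$ is integrable, and by Lemma~\ref{integrable} it has rank $N=km$. Therefore~\eqref{surj} is an isomorphism.

The cones $\mathcal C_y$ now define a holomorphic reduction of the frame bundle of $X_0'$ to the stabilizer of the cone of decomposable tensors. The Lie algebra $\mathfrak g_0$ of this group is the image of $\mathfrak{gl}_k\oplus\mathfrak{gl}_m$. Since $k,m\geq2$, its full prolongation is
$$
\mathfrak{sl}_n=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1 \ ,
$$
with the grading that defines $G$; see~\cite{Ochiai}.

The group $\Aut^0(X)$ acts compatibly on $M$, $U$ and $X'$. So its Lie algebra $\mathfrak a=H^0(X,TX)$ acts faithfully on $X_0'$, preserving the cones. Filter $\mathfrak a$ by the order of vanishing at $y$. Taking leading terms embeds the associated graded algebra in the prolongation $\mathfrak{sl}_n$. By Proposition~\ref{aut} this embedding is an isomorphism.

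In particular, $\mathfrak a$ contains a vector field which vanishes at $y$ and has the identity as its linear part. The generalized eigenspaces of its adjoint action form a grading of $\mathfrak a$ which splits the filtration. Thus $\mathfrak a\cong\mathfrak{sl}_n$, and the isotropy algebra at $y$ is the parabolic subalgebra $\mathfrak g_0\oplus\mathfrak g_1$. The orbit of the linear algebraic group $\Aut^0(X)$ through the image of $y$ in $X$ is therefore isomorphic to $G$. It is compact of dimension $N$, and so it equals $X$.
\end{proof}

\section{The lines through a point}\label{s:point}

In this section we determine $Y$ under the assumption~\eqref{star}, and we prove Theorem~\ref{main}. Besides the cone and base point free theorems, we use the following facts about a Fano manifold $Y$ of dimension $p$. In this section the degree of a curve is its anticanonical degree.

\begin{itemize}
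\item[(a)] $Y$ is covered by rational curves of degree at most $p+1$; see~\cite{Mori}.
\item[(b)] Consider an extremal ray in which the least degree of a rational curve is $l$. If $E$ is the locus of its curves and $F$ is a non-trivial fiber of its contraction, then $\dim F\geq l-1+\operatorname{codim}E$; see~\cite{Wis91}.
\item[(c)] Consider an unsplit covering family of degree $l$, and an irreducible subvariety $F$. If the class of the family is not in the span of the classes of curves in $F$, then $\dim F+l-1\leq p$; see~\cite[Lemma~5.4]{ACO}.
\item[(d)] If $Y$ has two numerically independent unsplit covering families, of degrees $l_1$ and $l_2$ with $l_1+l_2=p+2$, then $Y\cong\C P^{l_1-1}\times\C P^{l_2-1}$; see~\cite{Occhetta}.
\item[(e)] If $p=2k-2$, the class $c_1(Y)$ is divisible by $k$, and the Picard number is at least two, then $Y\cong\C P^{k-1}\times\C P^{k-1}$; see~\cite{Wis90}.
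\end{itemize}

\begin{prop}\label{product}
Let $Y$ be a projective manifold of dimension $n-2$, with linearly independent integral divisor classes $L$ and $b$. Assume that $L$ is ample and that $c_1(Y)=kL+eb$. If $e>0$, assume also that every curve $\Gamma\subset Y$ satisfies
\begin{equation}\label{starY}
b\cdot\Gamma>-\frac{k}{2m-2}\,L\cdot\Gamma \ .
\end{equation}
Then $(Y,L)\cong(\C P^{k-1}\times\C P^{m-1},\OO(1,1))$.
\end{prop}
\begin{proof}
For $e=0$ this follows from~(e), so let $e>0$. Since $2m-2-e=n-2>0$, the inequality~\eqref{starY} shows that $c_1(Y)-\varepsilon L$ is nef for some $\varepsilon>0$. Thus $Y$ is Fano.

First we show that $b$ is nef. Let $\Gamma$ be a rational curve of least degree $l$ in an extremal ray. The Picard number is at least two, so the contraction of the ray is not constant, and~(b) gives $l\leq n-2$. If $b\cdot\Gamma=-\beta$ with $\beta\geq1$, then
$$
k\,L\cdot\Gamma=l+e\beta\leq(n-2+e)\beta=(2m-2)\beta \ ,
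$$
contradicting~\eqref{starY}. So $b$ is non-negative on all extremal rays. It is therefore nef, and hence semiample. Every curve now has degree at least $k$. A curve with $b\cdot\Gamma>0$ has degree at least $k+e=m$, with equality only if $L\cdot\Gamma=1$.

Next we show that $b$ is not big. Suppose that it is, and take a covering family of curves $\Gamma$ as in~(a). Then $b\cdot\Gamma\geq1$, so $k\,L\cdot\Gamma+e\leq n-1$. This forces $L\cdot\Gamma=1$. The family is therefore unsplit, and its degree is at least $m$. Choose an extremal ray not containing its class, and let $F$ be a component of maximal dimension of a non-trivial fiber of the contraction. If the contraction is birational, then $\dim F\geq k$ by~(b). Otherwise the curves of the ray cover $Y$, so $b$ is positive on them, and~(b) gives $\dim F\geq m-1\geq k$. In both cases~(c) yields $k+m-1\leq n-2$, which is false.

As $b$ is semiample, non-zero and not big, it defines a fibration $Y\lra B$ with $0<\dim B<n-2$. A general fiber $\Phi$ has $c_1(\Phi)=kL|_\Phi$. By~(a) it has dimension at least $k-1$, and so $\dim B\leq m-1$.

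Choose an extremal ray on which $b$ is positive. Its non-trivial fibers $F$ map finitely to $B$. Thus~(b) gives
$$
m-1+\operatorname{codim}E\leq\dim F\leq\dim B\leq m-1 \ .
$$
Hence $E=Y$, $\dim F=m-1$ and $\dim\Phi=k-1$.

Applying~(a) to general $\Phi$ and $F$, we obtain covering families on $Y$ of degrees exactly $k$ and $m$. Both have $L$-degree one, so they are unsplit. They are numerically independent, because $b$ vanishes on the first and not on the second. By~(d), $Y\cong\C P^{k-1}\times\C P^{m-1}$. Since $k<m$, two independent effective classes of degrees $k$ and $m$ on this product must be the classes of the lines in the two factors. Therefore $L=\OO(1,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{c1} the manifold $X$ is Fano, so Section~\ref{s:lines} applies. The lines parametrized by a curve $\Gamma\subset Y$ form a ruled surface which maps to $X$. The pullback of $h^2$ to it has degree $L\cdot\Gamma>0$. So this map is generically finite, of some degree $\mu\geq1$, onto a surface $S\subset X$. By the projection formula,
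$$
L\cdot\Gamma=\mu\,h^2\cdot S \ , \qquad b\cdot\Gamma=\mu\,\sigma_2\cdot S \ .
$$
Thus~\eqref{star} implies~\eqref{starY}. The other assumptions of Proposition~\ref{product} hold by Proposition~\ref{independent} and~\eqref{c1Y}. Hence $(Y,L)$ is the standard polarized product, and Theorem~\ref{lines}(2) shows that $X$ is biholomorphic to $G$.
\end{proof}

\section{The remaining cases}\label{s:open}

Theorem~\ref{main} leaves room for two kinds of non-standard K\"ahlerian structures on a Grassmannian. We know no example of either.

The first kind is a Fano structure with $n>2k$. We used~\eqref{star} only for cones of lines whose vertex is a general point. So a non-standard Fano structure would have to be swept out by such cones $S$, with
$$
\sigma_2\cdot S\leq-\frac{k}{2(n-k-1)}\,h^2\cdot S \ .
$$
The classes of these surfaces would lie a definite distance outside the effective cone of $G$. We do not know how to exclude this using only the topology of $X$.

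The second kind has even dimension and $K_X=nh$. Already for $\Gr(2,4)$, the four-dimensional quadric, this is the case left open by Brieskorn~\cite{Brieskorn}. Our arguments start from rational curves, and say nothing about it.

\section{Comparison with other results}\label{s:comparison}

\subsection{}
The Grassmannians $\Gr(2,4)$, $\Gr(2,5)$ and $\Gr(2,6)$ are the only ones with $k\geq2$ and coindex at most three. They are thus the only ones within reach of the classification theorems~\cite{KO,Mukai} used in~\cite{KT}. We replace these theorems by Propositions~\ref{independent} and~\ref{saturated}. These use the ring structure~\eqref{jacobi}, and are insensitive to the coindex.

\subsection{}
The closest earlier result valid for all Grassmannians is the theorem of Hwang and Mok~\cite{HM} that they are rigid under K\"ahler deformations. The plan of identifying the manifold of lines through a point, and then excluding a degenerate tangent map by integrability, is theirs. In their setting the nearby fibers supply the lines, the connectedness of the manifold of lines through a general point, and its diffeomorphism type. A homeomorphism supplies none of these.

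Mok's recognition theorem~\cite{Mok} starts from the entire variety of minimal rational tangents, with its projective embedding. Theorem~\ref{lines}(2) needs only one component, as an abstract polarized manifold, but it uses the homeomorphism type.

\subsection{}
Araujo and Castravet~\cite{AC} showed that, if $ch_2$ is positive, then the minimal rational curves through a general point form a manifold which either has Picard number one or belongs to one of five families. For $n=2k+1$ our Proposition~\ref{product} is close to their classification. The new input in that case of Corollary~\ref{twoFano} is the existence of lines, the exclusion of Picard number one, and the passage from $Y$ back to $X$.

\subsection{}
Theorem~\ref{relations} was suggested by quantum cohomology. Siebert and Tian~\cite{ST} showed that the quantum cohomology ring of a Fano manifold is presented by deforming the classical relations. For reasons of degree, a curve class can only deform relations whose degree is at least its anticanonical degree. The number $c$ in the proof of Proposition~\ref{independent} plays the role of the coefficient of the quantum parameter in the top relation of $G$. Our proofs use no Gromov--Witten theory, and for this reason they apply to each family of lines separately.

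\end{document}
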